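\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Leb}{\operatorname{Leb}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ddc}{dd^c}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pk}{\mathcal{P}_k}

\title{\bf Optimal growth of Bergman kernel functions on generic real submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal rate of growth of the Bergman kernel function of a measure on a piecewise-smooth generic submanifold $K$ of $\C^n$ with an $\alpha$-H\"older weight. The factor $2/\alpha$ in the exponent of Marinescu and Vu is replaced by $\max\{2,1/\alpha\}$, with a logarithm at $\alpha=1/2$, and it cannot be lowered further. We obtain the exact worst-case order for every smooth generic $K$ and every totally real $K$ with corners, and the optimal exponent for Lipschitz graphs. We also give a necessary and sufficient condition on the measure for polynomial growth.
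\end{abstract}

\noindent\textbf{Keywords:} Bergman kernel function, totally real submanifold, analytic disc, equilibrium measure.

\noindent\textbf{Mathematics Subject Classification 2020:} 32U15, 32A25, 32V40, 41A17.

\tableofcontents

\section{Introduction}

Fix a compact non-pluripolar set $K\subset\C^n$, a finite positive measure $\mu$ on $K$ and a continuous weight $Q:K\to\R$. On the space $\Pk$ of polynomials of degree at most $k$, put
$$\|p\|_k:=\sup_K|p|e^{-kQ},\qquad \|p\|^2_{L^2(\mu,kQ)}:=\int_K|p|^2e^{-2kQ}d\mu .$$
The \emph{Bergman kernel function} $B_k$ on $K$ is defined by
$$B_k:=e^{-2kQ}\tilde B_k,\qquad \tilde B_k(z):=\sup_{p\in\Pk}|p(z)|^2/\|p\|^2_{L^2(\mu,kQ)}\quad(z\in\C^n).$$
Thus $\sup_KB_k$ is the best constant in the inequality $\|p\|_k^2\le C\|p\|^2_{L^2(\mu,kQ)}$. We study its growth on the following sets.

\begin{definition}
The compact set $K$ is a generic piecewise-$\Cc^1$ submanifold of dimension $n_K$ if each of its points lies in the image of a $\Cc^1$ diffeomorphism $\Phi$, defined on the unit ball of $\R^{2n}$, with two properties. First, $\Phi^{-1}(K)$ is the trace on the ball of a finite union of convex polyhedra $P$ of dimension $n_K$. Second, if $T_P$ is the direction of the affine span of $P$, then $D\Phi(b)T_P$ spans $\C^n$ over $\C$ at every point $b$ of $P$ in the ball. Other classes of smoothness are defined in the same way.
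\end{definition}

The number $d:=n_K-n$ is the \emph{CR dimension}, and $K$ is \emph{totally real} if $d=0$. We call $K$ a \emph{manifold with corners} if at each $a\in K$ one can take $\Phi(0)=a$ and the single polyhedron $[0,\infty)^j\times\R^{n_K-j}\times\{0\}$. Then $j$ is the \emph{depth} of $a$, and the largest such $j$ is the depth of $K$. If this is $0$, then $K$ has \emph{no singularity}.

Let $\Leb_K$ be the $n_K$-dimensional Hausdorff measure on $K$, and consider
\begin{equation}\label{density}
\mu=\rho\Leb_K,\qquad \rho^{-\lambda}\in L^1(\Leb_K),\quad\lambda>0 .
\end{equation}
The value $\lambda=\infty$ will mean that $1/\rho$ is bounded. Marinescu and Vu \cite[Theorem 1.4]{MV} proved that if $K$ is piecewise-$\Cc^5$ and $Q$ is $\alpha$-H\"older with $0<\alpha<1$, then
\begin{equation}\label{MVbound}
\sup_KB_k\le Ck^{\frac2\alpha\, n_K(1+1/\lambda)} .
\end{equation}
They also obtained the sharp bound $Ck^n$ when $K$ is totally real without singularity, $\mu$ is a volume form and $Q\in\Cc^{1,\delta}$. The real algebraic case is due to Berman and Ortega-Cerd\`a \cite{BO}. See \cite{MV2} for a survey.

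Our first aim is the optimal form of \eqref{MVbound}. For $0<\alpha\le2$, say that $Q$ has \emph{order $\alpha$} if it extends near $K$ to a function of class $\Cc^{0,\alpha}$ (when $\alpha\le1$) or $\Cc^{1,\alpha-1}$ (when $\alpha>1$). For $1\le m\le2$ and $k\ge3$, put
$$\Lambda_m=\Lambda_m(k):=\begin{cases}k^{1/\alpha}&\text{if }m\alpha<1,\\ (k\log k)^m&\text{if }m\alpha=1,\\ k^m&\text{if }m\alpha>1.\end{cases}$$
We shall use the mass condition
\begin{equation}\label{mass}
\mu(\B(x,r))\ge cr^\tau\qquad(x\in K,\ 0<r\le1).
\end{equation}
By H\"older's inequality, \eqref{density} gives
\begin{equation}\label{holder}
\mu(E)\ge c\Leb_K(E)^{1+1/\lambda}
\end{equation}
for Borel sets $E$. Hence it implies \eqref{mass} with $\tau=n_K(1+1/\lambda)$.

\begin{theorem}\label{th-main}
Let $K$ be a generic piecewise-$\Cc^{1,\delta}$ submanifold, $0<\delta\le 1$. Let $Q$ have order $\alpha\in(0,2]$ and let $\mu$ satisfy \eqref{mass}. Then
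$$\sup_KB_k\le C\Lambda_2^{\tau}.$$
If $K$ has no singularity, then $\sup_KB_k\le C\Lambda_1^\tau$. With $\Cc^1$ in place of $\Cc^{1,\delta}$, both bounds hold with an extra factor $C_\epsilon k^\epsilon$, for every $\epsilon>0$.

The exponent $\tau\max\{2,1/\alpha\}$ of $k$ in the first bound cannot be lowered for any $n$, $n_K$, $\alpha$ and $\tau\ge n_K$. The same is true within the class \eqref{density}, with $\tau=n_K(1+1/\lambda)$.
\end{theorem}

This is strictly better than \eqref{MVbound} for every $\alpha\in(0,1)$. For two large classes we can find the right order for each individual $K$, logarithms included.

\begin{theorem}\label{th-exact}
Let $K$ be a generic $\Cc^4$ manifold with corners, of depth $\ell$ and CR dimension $d$. Assume that $d=0$ or $\ell=0$. Let $\alpha\in(0,2]$ and
$$N_k:=\Lambda_2^{\ell}\,\Lambda_1^{n-d-\ell}\,k^{2d/\alpha}.$$

(i) If $Q$ has order $\alpha$ and $\mu$ satisfies \eqref{density}, then $\sup_KB_k\le CN_k^{1+1/\lambda}$.

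(ii) Let $a\in K$ have depth $\ell$ and let $\beta\ge0$. There is a density $\rho$ satisfying \eqref{density} for all $\lambda<1/\beta$, with $\rho=1$ if $\beta=0$, such that $B_k(a)\ge cN_k^{1+\beta}$ for $Q=A|z-a|^\alpha$ and $A$ large.
\end{theorem}

For a volume form and a smooth weight, the bound is $k^{n+\ell}$ on a totally real manifold with corners. For domains in $\R^n$ with $Q=0$, the orders $k^{n+1}$ (smooth boundary) and $k^{2n}$ (polytopes) are known; see \cite{DP}. Precise asymptotics on plane curves and arcs are in \cite{DT}. The three regimes in $\Lambda_m$ are familiar from the weights $e^{-|x|^\alpha}$ on the line \cite{NT}.

Polynomial growth does not even require tangent spaces.

\begin{theorem}\label{th-lip}
Let $0<\kappa<1$ and $m:=1+\frac2\pi\arctan\kappa$. Assume that near each of its points, in suitable holomorphic coordinates, $K$ coincides with the graph $\{x+ih(x)\}$ of a map $h:\R^n\to\R^n$ which is $\kappa$-Lipschitz for the Euclidean norm. If $Q$ has order $\alpha$ and $\mu$ satisfies \eqref{mass}, then
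$$\sup_KB_k\le C\Lambda_m^\tau .$$
The exponent $\tau\max\{m,1/\alpha\}$ cannot be lowered for any $n$, $\kappa$, $\alpha$ and $\tau\ge n$.
\end{theorem}

For $\kappa=1$ the graph can be pluripolar: $h(x_1,x_2)=(-x_2,x_1)$ gives a complex line.

Our second aim is to decide exactly when the growth is polynomial. Let $\mathcal L$ be the class of plurisubharmonic (psh) functions on $\C^n$ bounded above by $\log^+|z|+O(1)$, and
$$V:=\sup\{u\in\mathcal L:\ u\le Q\text{ on }K\},\qquad\nu:=(\ddc V^*)^n .$$
We normalize $\ddc$ so that the equilibrium measure $\nu$ has mass one. Following \cite{DN}, we call $\mu$ \emph{H\"older continuous} if $u\mapsto\int u\,d\mu$ is H\"older continuous, for the $L^1$ distance, on the set of $\omega_{FS}$-psh functions of mean zero on $\mathbb P^n$. Examples are the compactly supported measures with $L^q$ density, $q>1$, on $\C^n$ or on a generic $\Cc^3$ submanifold such as $\R^n$ \cite{DN,Vu2}.

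\begin{theorem}\label{th-char}
Let $K$ be any compact non-pluripolar set, let $\mu$ be any finite measure on $K$, and let $Q$ be H\"older continuous.

(1) Assume that $V$ is H\"older continuous, as it is for all $K$ in Theorems \ref{th-main} and \ref{th-lip}. Then the following are equivalent:
\begin{itemize}
\item[(a)] $\sup_KB_k=O(k^A)$ for some $A>0$;
\item[(b)] there are $c,\tau>0$ such that $\mu(\B(x,2r))\ge c\big(r\,\nu(\B(x,r))\big)^\tau$ for $x\in K$, $0<r\le1$;
\item[(c)] $\sup_{\C^n}\big|\frac1{2k}\log\tilde B_k-V\big|=O(k^{-1}\log k)$.
\end{itemize}
For $\mu=\nu$ one has $\sup_KB_k\le C(k\log k)^n$.

(2) If $\mu$ is H\"older continuous, then (a) holds if and only if $V$ is H\"older continuous and (b) holds.
\end{theorem}

Mass conditions are classical as sufficient conditions \cite{BLPW}. The point of (1) is that (b) is also necessary. Part (2) needs some hypothesis on $\mu$, as one sees from Lebesgue measure on $[0,1]$ plus an atom at $2$. To prove (2), we show that (a) forces a Markov inequality. Bia\l as-Cie\.z and Pierzcha\l a \cite{BP} recently proved that Markov's inequality implies the H\"older continuity of $V$ when $Q=0$. We need their theorem with a weight, and include a proof of that form.

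The upper bounds rest on Bishop's analytic discs, as do \cite{MV} and the regularity theorems for $V$ in \cite{SZ,Vu1}; see also \cite{Ng}. We use discs on which the distance to the base point is controlled at every scale. A corner and a rough weight then contribute separately, whereas in \eqref{MVbound} their effects are multiplied. For general unions of polyhedra, or for corners with $d>0$, the exponent of an individual $K$ depends on its angles, and we do not determine it.

\medskip
\noindent\textbf{Zeros of random polynomials.} Let $p$ be a combination of an orthonormal basis of $\Pk$ with independent standard complex Gaussian coefficients. The expectation of the current $[p=0]$ is $\frac12\ddc\log\tilde B_k$. Hence (c) gives
$$\mathbb E\big(k^{-1}[p=0]\big)=\ddc V+O(k^{-1}\log k)$$
on $\Cc^2$ test forms. In the Gaussian case, this extends \cite[Corollary 1.8]{MV} to all the sets in Theorems \ref{th-main} and \ref{th-lip} and all measures satisfying (b).

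\section{The setting of line bundles}

Let $X$ be a projective manifold of dimension $n$ and $(L,h_0)$ a positive line bundle with Chern form $\omega$. Given $K\subset X$, a measure $\mu$ on $K$ and a metric $h=e^{-2\phi}h_0$, one defines $B_k$ as before, using $H^0(X,L^k)$ and the pointwise norm $|\cdot|_{h^k}$. Our hypotheses on the set, the measure and the weight make sense in charts.

\begin{theorem}\label{th-bundle}
The upper bounds in Theorems \ref{th-main}, \ref{th-exact} and \ref{th-lip} hold in this setting, with $\phi$ in place of $Q$.
\end{theorem}

In a local frame, $|s|_{h^k}=|p|e^{-kQ}$ with $p$ holomorphic and $Q-\phi$ smooth. Since $K$ is non-pluripolar, the $\omega$-psh functions which are at most $\phi$ on $K$ are uniformly bounded above \cite{GZ}. Therefore
\begin{equation}\label{global}
\sup_K|s|_{h^k}=1\quad\Longrightarrow\quad k^{-1}\log|p|\le C\ \text{ on compact subsets of the chart.}
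\end{equation}
In $\C^n$ this is the inequality $k^{-1}\log|p|\le V^*$ for $\|p\|_k=1$. It is the only global fact used for the upper bounds. The proofs below thus give Theorem \ref{th-bundle} as well, and we keep the notation of $\C^n$.

\section{Plurisubharmonic functions near $K$}

Fix $\alpha\in(0,2]$ and $M,r_1>0$. A psh function $u$ on $\B(a,r_1)$ is \emph{admissible at $a\in K$} if
$$u\le M,\qquad u(x)\le M|x-a|^\alpha\quad\text{for }x\in K\cap\B(a,r_1).$$
The constants $C,c>0$ below are independent of $a$, $u$ and $k$. We note that
\begin{equation}\label{scales}
k^{1/\alpha}\le\Lambda_m\le k^{2m/\alpha},\qquad\Lambda_1\le\Lambda_2\le\Lambda_1^2 .
\end{equation}

\begin{proposition}\label{pr-local}
Let $u$ be admissible at $a$.

(i) Let $K$ be generic and piecewise-$\Cc^{1,\delta}$. Put $m=1$ if $K$ has no singularity and $m=2$ otherwise. Then $u\le C/k$ on $\B(a,c/\Lambda_m)$. In the $\Cc^1$ case, $u\le C/k$ on $\B(a,ck^{-1/\gamma})$ for each fixed $0<\gamma<\min\{\alpha,1/m\}$.

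(ii) Let $K$ be a totally real $\Cc^3$ manifold with corners of depth $\ell$. There are holomorphic coordinates $(z',z'')\in\C^\ell\times\C^{n-\ell}$ centered at $a$, with bounds uniform in $a$, such that $u\le C/k$ on $\{|z'|<c/\Lambda_2,\ |z''|<c/\Lambda_1\}$. In these coordinates, $K$ contains the image of $\{\xi\in[0,\infty)^\ell\times\R^{n-\ell}:|\xi|<c\}$ under a $\Cc^3$ map $\xi\mapsto\xi+O(|\xi|^3)$.

(iii) Let $K$ and $m$ be as in Theorem \ref{th-lip}. Then $u\le C/k$ on $\B(a,c/\Lambda_m)$.
\end{proposition}

The proof does not use that $K$ is non-pluripolar, and in fact implies it. Indeed, if $v\le0$ is psh near $a$ and equals $-\infty$ on $K$, then $1+\epsilon v\le1/2$ on a fixed ball for every $\epsilon>0$. So $v\equiv-\infty$ there.

\subsection{An estimate in one variable}

Let $\HH$ be the upper half-plane. Boundary values at $s\in\R$ are vertical limits.

\begin{lemma}\label{le-major}
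Let $0<t<1/4$. Let $W$ be holomorphic on $\HH$ with $\Re W>0$ and $|W(\zeta_0)|\le2t$. Let $v\le M_0$ be subharmonic on $\{|W|<1\}$, where $M_0\ge0$. Assume that
$$\limsup_{y\to0^+}v(s+iy)\le\omega(|W(s)|)$$
for almost every $s$ with $|W(s)|<1$, where $\omega\ge0$ is nondecreasing. Then
$$v(\zeta_0)\le8M_0t+8\sum_{j\ge1,\ 2^jt\le1}2^{-j}\omega(2^jt).$$
\end{lemma}

\begin{proof}
The harmonic function $H_r:=2\Re\frac{W}{W+r}$ is positive, is at least $1$ where $|W|\ge r$, and satisfies $H_r(\zeta_0)\le4t/r$. Put
$$U:=\omega(2t)+\sum_{j\ge1,\ 2^jt\le1/2}\omega(2^{j+1}t)H_{2^jt}+M_0H_{1/2}.$$
Then $U\ge\omega(|W|)$ where $|W|\le1/2$, and $U\ge M_0$ where $|W|\ge1/2$. The same holds for the boundary values. Hence $\max\{v-U,0\}$, extended by zero, is a bounded subharmonic function on $\HH$ with boundary values zero almost everywhere. It vanishes, and so $v(\zeta_0)\le U(\zeta_0)$.
\end{proof}

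For $\omega(r)=Cr^b$ the bound is $O(\vartheta_b(t))$, where $\vartheta_b(t)$ equals $t^b$, $t\log(1/t)$ or $t$ according as $b<1$, $b=1$ or $b>1$. The definition of $\Lambda_m$ gives
\begin{equation}\label{choice}
\vartheta_{m\alpha}(t)\le C/k\qquad\text{for }t=\tfrac15\Lambda_m^{-1/m}.
\end{equation}

\subsection{Analytic discs attached to piecewise-smooth sets}

For $0<t\le1$ and $\zeta\in\overline\HH$, put $\sigma(\zeta):=|\zeta+it|$. On $\R$ we have $\sigma^2=s^2+t^2$. For $y:\R\to\R^n$, let
$$\mathcal Ty(\zeta):=\frac1\pi\int_\R\frac{y(s)\,ds}{s-\zeta},\qquad\mathcal Sy:=(\zeta^2+t^2)\,\mathcal T(y/\sigma^2).$$
If $y$ is H\"older with compact support, both maps are holomorphic on $\HH$ and continuous on $\overline\HH$, with imaginary part $y$ on $\R$. Moreover $\mathcal Sy(it)=0$.

\begin{lemma}\label{le-disc}
Let $m_0\le m$ belong to $\{1,2\}$, and let $A\ge1$, $\epsilon\in(0,1]$, $\delta\in[0,1]$. There is $\epsilon_1>0$, independent of $t$, with the following property. Let $g:\C\to\C^n$ be a polynomial map with real coefficients such that $|g|+\sigma|g'|\le A\sigma^{m_0}$ on $[-2,2]$. Let $\psi$ be a $\Cc^1$ map from $\{\xi\in\R^n:|\xi|\le18A\}$ to $\C^n$ such that $\psi(0)=0$ and
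$$|D\psi(\xi)|\le\eta|\xi|^{m-m_0+\delta},\qquad\eta J\le\epsilon_1,\quad\text{where }J:=\sum_{j\ge0,\ 2^jt\le6}(2^jt)^\delta .$$
Then there are a map $f$, holomorphic on $\HH$ and continuous on $\overline\HH$, and a map $e:\R\to\R^n$ with $|e|\le\epsilon\sigma^m$, such that
$$f(it)=g(it),\qquad|f-g|\le\sigma^m\ \text{on }\overline\HH,\qquad f=g+e+\psi(g+e)\ \text{on }[-1,1].$$
\end{lemma}

\begin{proof}
Let $\|y\|_{(b)}$ be the least $N$ such that
$$|y(s)|\le N\sigma(s)^b,\qquad|y(s)-y(s')|\le N\sigma(s)^{b}\big(|s-s'|/\sigma(s)\big)^{1/2}$$
for all real $s,s'$ with $|s-s'|\le\sigma(s)/2$. We claim that for $y$ supported in $[-2,2]$,
\begin{equation}\label{Sbound}
\|\mathcal Sy\|_{(m)}\le CJ\|y\|_{(m+\delta)},
\end{equation}
with $C$ independent of $t$. Let $\|y\|_{(m+\delta)}=1$ and $r_j:=2^jt$. By a dyadic partition of unity, $y/\sigma^2=\sum_{r_j\le6}y_j$ with $y_j$ supported in $\{r_j/2\le\sigma\le2r_j\}$. The function $y_j(r_j\,\cdot)$ is supported in $[-2,2]$ and has $\Cc^{0,1/2}$ norm at most $Cr_j^{m+\delta-2}$. By Privalov's theorem, its Cauchy integral obeys the same bound on $\overline\HH$. For $|\zeta|\ge3$, this integral and its derivative gain factors $|\zeta|^{-1}$ and $|\zeta|^{-2}$. Thus $\mathcal Ty_j$ satisfies the two inequalities above with $N\sigma^b$ replaced by
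$$Cr_j^{m+\delta-2}\min\{1,r_j/\sigma\}\le Cr_j^\delta\sigma^{m-2}.$$
Summing over $j$ and multiplying by $\sigma^2$ gives \eqref{Sbound}.

The set $\mathcal E:=\{e:\R\to\R^n:\|e\|_{(m)}\le\epsilon\}$ is convex, and compact for locally uniform convergence. Fix a cut-off function $\chi$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. For $e\in\mathcal E$, put
$$y_e:=\chi\,\psi(g+e),\qquad\Theta e:=\Re\mathcal S(\Im y_e)-\Re y_e .$$
On $[-2,2]$ we have $|g+e|\le\min\{18A,C\sigma^{m_0}\}$, and $|D\psi|\le C\eta\sigma^{m-m_0+\delta}$ on the ball of this radius. The mean value theorem gives $\|y_e\|_{(m+\delta)}\le C\eta$. Since $J\ge1$, it follows from \eqref{Sbound} that $\Theta\mathcal E\subset\mathcal E$ if $\epsilon_1$ is small.

Convergence in $\mathcal E$ implies uniform convergence of $y_e$, hence convergence in $\Cc^{0,1/4}$ by interpolation. So $\Theta$ is continuous, and it has a fixed point $e$ by the Schauder--Tychonoff theorem. Put $f:=g+\mathcal S(\Im y_e)$. The first and third properties are immediate. The second holds on $\R$ by \eqref{Sbound}. It extends to $\HH$ because $(f-g)/(\zeta+it)^m$ is bounded and holomorphic.
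\end{proof}

\begin{proof}[Proof of Proposition \ref{pr-local} (i)]
By compactness, it suffices to treat $a=\Phi(b)$, where $b$ lies in a polyhedron $P$ and is close to a given $b_1\in P$. Choose $w\in T_P$ such that $b_1+w$ is in the relative interior of $P$. If $K$ has no singularity, $P$ is a linear space and we take $w=0$. By convexity there is $\epsilon\in(0,1]$ such that, for $b$ close to $b_1$,
\begin{equation}\label{cone}
b+x(w+v)\in P\qquad(0\le x\le1,\ v\in T_P,\ |v|\le2\epsilon).
\end{equation}
Since $K$ is generic, there is an $n$-dimensional subspace of $T_P$ containing $w$ whose image under $D\Phi(b_1)$ spans $\C^n$ over $\C$. Identify it with $\R^n$. Let $\Pi$ be the first-order Taylor polynomial at $0$ of $\R^n\ni\xi\mapsto\Phi(b+\xi)$, extended holomorphically to $\C^n$.

We use the chart $z\mapsto\Pi(\varrho z)$ with $\varrho>0$ small. In it, the point $\Phi(b+\varrho\xi)$ has coordinates $\xi+\psi(\xi)$, where $\psi(0)=0$ and $|D\psi(\xi)|\le C\varrho^\delta|\xi|^\delta$. Given $t<1/4$ and $|z|\le\epsilon t^m$, put
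\begin{equation}\label{model}
g(\zeta):=\Re z+t^{-1}\zeta\Im z+(\zeta^2+t^2)w .
\end{equation}
Then $g(it)=z$, and $|\Re z+t^{-1}\zeta\Im z|\le|z|\sigma/t\le\epsilon\sigma^m$ on $\overline\HH$.

Since $\delta>0$, the sum $J$ is bounded independently of $t$. So Lemma \ref{le-disc} applies with $m_0=m$ and a fixed small $\varrho$. If $m=2$, then $g+e=\sigma^2(w+v)$ on $\R$ with $|v|\le2\epsilon$, and \eqref{cone} shows that $f([-1,1])\subset K$. If $m=1$ this inclusion is automatic. In both cases $|f|\le C\sigma^m$, so $u\circ f$ is defined on $\{\sigma<1\}$ for small $\varrho$.

Apply Lemma \ref{le-major} to $u\circ f$ with $W=t-i\zeta$ and $\zeta_0=it$, noting that $|W|=\sigma$. We get $u(z)\le C\vartheta_{m\alpha}(t)$, and \eqref{choice} gives the assertion.

In the $\Cc^1$ case we take $\delta=0$, and $\eta\to0$ as $\varrho\to0$. For fixed $t$, the construction works for all $\varrho\le\varrho_0(t)$. With $\Omega(r):=\sup_{\B(a,r)}u^+$, Lemma \ref{le-major} gives
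$$\Omega(ct^mr)\le Ct\,\Omega(r)+Cr^\alpha\qquad(r\le r_0(t)),$$
where $c,C$ do not depend on $t$. As $m\gamma<1$, we can fix $t$ with $ct^m<1$ and $Ct\le\frac12(ct^m)^\gamma$. Iteration then yields $\Omega(r)\le C'r^\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr-local} (ii)]
Now $P=[0,\infty)^j\times\R^{n-j}$ with $j\le\ell$, so $P$ contains $b+[0,\infty)^\ell\times\R^{n-\ell}$. Let $\Pi$ be the holomorphic extension of the \emph{second}-order Taylor polynomial of $\xi\mapsto\Phi(b+\xi)$. In the resulting chart, $|D\psi(\xi)|\le C\varrho^2|\xi|^2$. This gives the last assertion of (ii).

Let $|z'|\le t^2/2$ and $|z''|\le t$. Define $g$ by \eqref{model} with $w=(1,\dots,1)$, and apply Lemma \ref{le-disc} with $m_0=1$, $m=2$, $\delta=1$ and $\epsilon=1/2$. On $\R$, each of the first $\ell$ components of $g+e$ is at least $\sigma^2-t\sigma/2-\sigma^2/2\ge0$. Thus $f([-1,1])\subset K$. Also $|f|\le|z''|\sigma/t+C\sigma^2$, so Lemma \ref{le-major} gives
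$$u(z)\le C\vartheta_{2\alpha}(t)+C(|z''|/t)^\alpha\vartheta_\alpha(t).$$
Take $t=\frac15\Lambda_2^{-1/2}$ and $|z''|\le1/(5\Lambda_1)$, which is allowed by \eqref{scales}. The first term is $O(1/k)$. The second is at most $C|z''|^\alpha$, $C|z''|\log k$ or $Ct$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. It is $O(1/k)$ in each case.
\end{proof}

\subsection{Analytic discs attached to Lipschitz graphs}

\begin{lemma}\label{le-lip}
Let $h,\kappa,m$ be as in Theorem \ref{th-lip}, with $h(0)=0$, and let $0<|z|\le t^m$. There are holomorphic maps $f:\HH\to\C^n$ and $W:\HH\to\{\Re>0\}$ such that almost all boundary values of $f$ lie on the graph of $h$, and
$$f(i)=z,\qquad|W(i)|\le2t,\qquad|f|\le C|W|^m,$$
with $C$ depending only on $\kappa$ and $n$.
\end{lemma}

\begin{proof}
Put $g(\zeta):=\Re z+\zeta\Im z$. The operator $\Re\mathcal T$ is an isometry of $L^2(\R,\R^n)$. Hence
$$y\mapsto(1+s^2)^{-1}h\big(g+(1+s^2)\Re\mathcal Ty\big)$$
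is a contraction, and its fixed point satisfies $\|y\|_{L^2}\le C|z|$. The map $f:=g+(\zeta^2+1)\mathcal Ty$ has $f(i)=z$, and $\Im f=h(\Re f)$ almost everywhere on $\R$.

Let $H^p$ denote the Hardy spaces of the unit disc, transported to $\HH$ by $\varpi:=(\zeta-i)/(\zeta+i)$. Then $f/(\zeta+i)$ has $H^2$ norm at most $C|z|$. Put $q:=\sum_jf_j^2$. On $\R$ we have $|\Im f|\le\kappa|\Re f|$, so that
$$\Re q\ge(1-\kappa^2)|\Re f|^2,\qquad|\Im q|\le2\kappa|\Re f|^2 .$$
Consequently, almost everywhere on $\R$,
$$0<|f|^2\le C|q|,\qquad|\arg q|\le2\arctan\kappa=(m-1)\pi<\pi/2 .$$
Let $G$ be the holomorphic function with $\Re G(i)=0$ whose imaginary part is the Poisson integral of $\arg q$. Since $|e^{-G}|\le C\Re e^{-G}$, the $H^1$ norm of $e^{-G}$ is at most $C$. Therefore $R:=qe^{-G}/(\zeta+i)^2$ lies in $H^{1/2}$, and we can write $R=IO^2$ with $I$ inner, $O$ outer and $\|O\|_{H^1}\le C|z|$.

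We now use an argument of Neuwirth and Newman \cite{NN}. On the boundary, $R/\varpi=qe^{-G}/(1+s^2)$ is positive. This means that $IO^2=\varpi|O|^2$, that is, $IO=\varpi\overline O$. Comparing Fourier coefficients shows that $O$ is a polynomial of degree at most one in $\varpi$. So $|O|\le C|z|$.

It follows that the $H^1$ map $fe^{-G/2}/(\zeta+i)$ is bounded by $C|z|$ on the boundary, hence on $\HH$. The function $(1-i\zeta)e^{G/2}$ has argument less than $m\pi/2$ in modulus, and has modulus $2$ at $i$. Thus $W:=t\big((1-i\zeta)e^{G/2}\big)^{1/m}$ has the required properties.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{pr-local}]
For (iii), use finitely many charts, translate $a$ to $0$, and dilate by a fixed factor so that $f(\{|W|<1\})$ stays well inside the chart and $\B(a,r_1)$. This does not change $\kappa$. Lemmas \ref{le-major} and \ref{le-lip} give $u(z)\le C\vartheta_{m\alpha}(t)$ for $|z|\le t^m$. We conclude by \eqref{choice}.
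\end{proof}

\section{Optimal growth of Bergman kernel functions}

It suffices to consider large $k$.

\subsection{Upper bounds}

Let $\|p\|_k=1$, the supremum being attained at $a\in K$. For $x\in K$ there is a holomorphic affine function $l_x$, with bounded coefficients, such that $|Q-\Re l_x|\le C|z-x|^\alpha$ near $x$. By \eqref{global}, the function
$$u_x:=k^{-1}\log|p|-\Re l_x$$
is admissible at $x$, with $M$ and $r_1$ independent of $p,k,x$.

The next step is the usual mass-density argument \cite{BLPW}. Suppose that $D$ is a ball, or a product of two balls, centered at $a$ in some holomorphic coordinates, and that
\begin{equation}\label{box}
D\subset\B(a,Ck^{-1/\alpha}),\qquad u_a\le C/k\ \text{ on }D .
\end{equation}
Then $pe^{-kl_a}$ is bounded by a constant on $D$ and has modulus $1$ at $a$. By the Schwarz lemma, its modulus is at least $1/2$ on the dilate $c_1D$, for a fixed $c_1>0$. Since $k|Q-\Re l_a|\le C$ on $D$, we obtain
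\begin{equation}\label{L2}
\|p\|^2_{L^2(\mu,kQ)}\ge c\,\mu(c_1D).
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorems \ref{th-main} and \ref{th-lip}]
The balls in Proposition \ref{pr-local} (i) and (iii) satisfy \eqref{box}, by \eqref{scales}. Combine \eqref{L2} with \eqref{mass}. In the $\Cc^1$ case, take $\gamma$ close to $\min\{\alpha,1/m\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-exact} (i)]
By \eqref{holder} and \eqref{L2}, it is enough to find $D$ satisfying \eqref{box} with $\Leb_K(c_1D)\ge c/N_k$.

If $d=0$, let $D$ be the set in Proposition \ref{pr-local} (ii). On it, $|\xi|^3=O(\Lambda_1^{-3})=o(1/\Lambda_2)$. So $K\cap c_1D$ contains the image of $\frac12c_1D\cap([0,\infty)^\ell\times\R^{n-\ell})$, which has the required volume.

If $\ell=0$, choose affine coordinates $(z',z'')\in\C^{n-d}\times\C^d$ at $a$ in which $K$ is a graph $\Im z'=h(\Re z',z'')$ with $h(0)=0$ and $Dh(0)=0$. Put
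$$D:=\{|z'|<c_2/\Lambda_1,\ |z''|<c_2k^{-1/\alpha}\}.$$
Since $k^{-2/\alpha}\le1/\Lambda_1$, this set lies within distance $Cc_2/\Lambda_1$ of $K$, and $\Leb_K(c_1D)\ge c/N_k$. Proposition \ref{pr-local} (i), applied to all the $u_x$, gives $k^{-1}\log|p|\le Q+C/k$ within distance $c/\Lambda_1$ of $K$. For small $c_2$, this implies \eqref{box}.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{le-peak}
Let $m\in\{1,2\}$ and $R\ge1$. There is a polynomial $S_m$ in one variable, of degree at most $k$, such that $S_m(0)=1$ and, for complex $|w|\le R$,
$$|S_m(w^m)|\le C\big(1+\Lambda_m^{1/m}|w|\big)^{-1}\exp\Big(Ck\big(|w|^{m\alpha}+|\Im w|^{\alpha/2}\big)\Big).$$
\end{lemma}

\begin{proof}
If $m\alpha<1$, take $S_m=1$. If $m\alpha>1$, let $P$ be the Taylor polynomial of degree $k$ of $e^{ickw}$. For small $c$ the remainder is at most $1$ on $|w|\le R$, so $|P(w)|\le2e^{ck|\Im w|}$ there. If $m\alpha=1$, let $P(w):=\prod_{j\le k}(1+ikw/j)$. The product formula for $\sinh$ and the inequality $\log(1+x)\le\sqrt x$ give
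$$|P(w)|\le|P(\Re w)|\prod_{j\le k}(1+k|\Im w|/j)\le\exp\big(\tfrac\pi2k|w|+2k|\Im w|^{1/2}\big).$$
In the last two cases, $|P'(0)|$ is comparable to $\Lambda_m^{1/m}$, and $|P|\le C$ on $|w|\le\Lambda_m^{-1/m}$. The even polynomial $(P(w)-P(-w))/(2P'(0)w)$ can be written as $S_m(w^m)$. It satisfies the estimate for $|w|\ge\Lambda_m^{-1/m}$ by the bounds on $P$, and for smaller $w$ by the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-exact} (ii)]
Put $m_j=2$ for $j\le\ell$ and $m_j=1$ for $\ell<j\le n-d$. There are a parametrization of $K$ near $a$ by $\xi\in[0,\infty)^\ell\times\R^{n_K-\ell}$ and holomorphic polynomials $Z_j$ such that
$$Z_j=\xi_j+O(|\xi|^{2m_j})\quad\text{on }K\qquad(1\le j\le n-d).$$
If $\ell=0$, take $Z=z'$ and $\xi=(\Re z',z'')$ as above. If $d=0$, invert the complexified third-order Taylor polynomial of $\Phi|_{\R^n}$ up to order three.

It follows that $|\Im Z_j^{1/m_j}|\le C|\xi|^2$ on $K$. Moreover, by \eqref{scales},
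$$\frac{1+\Lambda_{m_j}|\xi_j|}{1+\Lambda_{m_j}|Z_j|}\le1+C\Lambda_{m_j}|\xi|^{2m_j}\le Ce^{k|\xi|^\alpha}.$$
Fix an integer $q>1+\beta$ and put $p:=\prod_jS_{m_j}(Z_j)^q$. Here we use Lemma \ref{le-peak} with $\lfloor ck\rfloor$ in place of $k$, so that $p\in\Pk$. Then $p(a)=1$ and $|p|\le e^{Ck}$ on $K$. If $A$ is large, then
$$|p|^2e^{-2kQ}\le Ce^{-k|\xi|^\alpha}\prod_{j\le n-d}(1+\Lambda_{m_j}|\xi_j|)^{-q}$$
on $K$ near $a$, and $|p|^2e^{-2kQ}\le e^{-k}$ on the rest of $K$. Let $\rho:=\prod_{j\le n_K}|\xi_j|^\beta$ near $a$ and $\rho:=1$ elsewhere. Integration gives $\|p\|^2_{L^2(\mu,kQ)}\le CN_k^{-1-\beta}$.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{th-main} and \ref{th-lip}]
Let $0\in K$ and $\mu:=|z|^{\tau-n_K}\Leb_K$, with $n_K=n$ in Theorem \ref{th-lip}. This measure satisfies \eqref{mass} and $\mu(\B(0,r))\le Cr^\tau$. It satisfies \eqref{density} if $\tau=n_K$ or $n_K<\tau<n_K(1+1/\lambda)$. Taking $Q=|z|^\alpha$ and $p=1$ gives $B_k(0)\ge ck^{\tau/\alpha}$.

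Now let $Q=0$ and $1<m<2$, and suppose that $K\subset\Sigma^n$, where $\Sigma$ is the closed sector $\{|\arg w|\le\pi(1-m/2)\}$. The Mittag-Leffler function
$$E(w):=\sum_{j\ge0}(-w)^j/\Gamma(1+mj)$$
is bounded on $\Sigma$ \cite[\S18.1]{Er}. Let $P$ be the Taylor polynomial of degree $k$ of $E(ck^mw)$. Since $\Gamma(1+mj)\ge(j/e)^{mj}$, the remainder is at most $1$ on a given disc if $c$ is small. On the part of $\Sigma$ in this disc, $S(w):=(P(w)-1)/(P'(0)w)$ therefore satisfies $|S(w)|\le C(1+k^m|w|)^{-1}$, and $S(0)=1$. Use $p=\prod_jS(z_j)^q$ with $q>\tau$, and with $\lfloor k/(nq)\rfloor$ in place of $k$. We get $B_k(0)\ge ck^{m\tau}$.

For Theorem \ref{th-main}, take $m$ close to $2$ and $K=[0,1]^{n-d}\times\Delta^d$, where $\Delta\subset\Sigma$ is a triangle with a vertex at $0$. For Theorem \ref{th-lip}, take $K=(\partial\Delta)^n$, where $\Delta\subset\Sigma$ is a convex polygon whose smallest angle is at $0$ and equals $\pi(2-m)=\pi-2\arctan\kappa$. This set is locally a $\kappa$-Lipschitz graph.
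\end{proof}

\section{Characterization of polynomial growth}

We use standard facts of pluripotential theory \cite{BB,GZ}. These are the comparison principle for functions in $\mathcal L$ of the form $\log^+|z|+O(1)$, and the fact that the Monge--Amp\`ere measure of an envelope is carried by the contact set. In particular, $\nu$ is carried by $K\cap\{V=Q\}$ when $V$ is continuous.

We also use B\l ocki's translation argument. Suppose that every $u$ in the definition of $V$ satisfies
\begin{equation}\label{near}
u(z)\le Q(a)+C|z-a|^\gamma\qquad(a\in K,\ |z-a|\le1).
\end{equation}
Then $u(\cdot+v)-C|v|^\gamma\le V$ for $|v|\le1$, so $V$ is $\gamma$-H\"older. Proposition \ref{pr-local} gives \eqref{near} for the sets in Theorems \ref{th-main} and \ref{th-lip}.

The next lemma is a standard consequence of the Ohsawa--Takegoshi theorem \cite{OT}. We need the following case of that theorem. Let $\varphi$ be psh on the unit ball of $\C^{n+1}$. A holomorphic function on the trace of a complex line through $0$ extends to the ball, with $L^2(e^{-\varphi})$ norm increased by at most a factor depending only on $n$.

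\begin{lemma}\label{le-OT}
Let $u\in\mathcal L$ and $u(y)>-\infty$. There is $p\in\Pk$ with $|p(y)|=e^{ku(y)}$ and
$$|p(x)|\le Cr^{-n}\exp\Big(k\sup_{\B(x,r)}u\Big)\qquad(x\in K,\ 0<r\le1),$$
where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
The function $U(z_0,z):=u(z/z_0)+\log|z_0|$ extends to a psh function on $\C^{n+1}$. On the line through $(1,y)$, the function $z_0^ke^{ku(y)}$ has modulus $e^{kU}$. Extend it to the unit ball, with $\varphi=2kU$. Since $U$ is invariant under the circle action, the homogeneous part $P$ of degree $k$ of the extension is again an extension, of no larger norm. The function $|P|e^{-kU}$ is homogeneous of degree zero, so $p:=P(1,\cdot)$ satisfies $\int|p|^2e^{-2ku}\omega_{FS}^n\le C$. Now apply the mean value inequality on $\B(x,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-char} (1)]
Let $\gamma\le1$ be a common H\"older exponent of $V$ and $Q$. Recall that $|p|\le\|p\|_ke^{kV}$ on $\C^n$ for $p\in\Pk$.

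\emph{(a)$\Leftrightarrow$(c).} We have $\tilde B_k\le e^{2kV}\sup_KB_k$. Lemma \ref{le-OT} with $u=V$ and $r=k^{-1/\gamma}$ gives $\tilde B_k\ge ck^{-2n/\gamma}e^{2kV}$. So (a) implies (c). The converse holds because $V\le Q$ on $K$.

\emph{(b)$\Rightarrow$(a).} Let $\|p\|_k=1$, attained at $a$, and put $F:=|p|e^{-kV}$. Then $F\le1=F(a)$. For $x\in K$ we have $|p|\le Ce^{kV(x)}$ on $\B(x,k^{-1/\gamma})$. Let $r:=c_0k^{-1/\gamma}$ with $c_0$ small. By Cauchy's estimate and the H\"older continuity of $V$,
\begin{equation}\label{osc}
|F-F(x)|\le e^{-6}\quad\text{on }\B(x,2r)\qquad(x\in K).
\end{equation}
Let $w:=\log\max\{|z-a|,r\}$. Then $|w-V|\le C_1\log k$ on $\C^n$, and $(\ddc w)^n$ is a probability measure on $\partial\B(a,r)$. Put $\epsilon:=(C_1k\log k)^{-1}\le1/5$ and
$$v:=(1-\epsilon)\max\{k^{-1}\log|p|,\ V-5/k\}+\epsilon w+3/k .$$
We have $v>V$ where $F\ge e^{-1}$, in particular on $\partial\B(a,r)$. We have $v\le V$ where $F\le e^{-5}$. As in Ko\l odziej's capacity estimates, the comparison principle gives
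$$\nu\{F>e^{-5}\}\ge\int_{\{V<v\}}(\ddc V)^n\ge\int_{\{V<v\}}(\ddc v)^n\ge\epsilon^n .$$
Since $V=Q$ on the support of $\nu$, this proves the bound $C(k\log k)^n$ for $\mu=\nu$.

Cover $\{F>e^{-5}\}\cap\operatorname{supp}\nu$ by at most $Cr^{-2n}$ balls of radius $r$ centered in this set. One of them, $\B(x,r)$, has $\nu$-measure at least $cr^{2n}\epsilon^n$. On $K\cap\B(x,2r)$ we have $Q-V\le C/k$, hence $|p|e^{-kQ}\ge c$ by \eqref{osc}. Now (b) gives $\|p\|^2_{L^2(\mu,kQ)}\ge c(r^{2n+1}\epsilon^n)^\tau$, which proves (a).

\emph{(a)$\Rightarrow$(b).} Let $\epsilon:=\nu(\B(x,r))>0$. Choose smooth functions $0\le\chi_1,\chi_2\le1$ as follows. The function $\chi_1$ equals $1$ on $\B(x,r)$, is supported in $\B(x,5r/4)$, and has $\Cc^2$ norm at most $Cr^{-2}$. The function $\chi_2$ equals $1$ on $\B(x,5r/4)$ and is supported in $\B(x,3r/2)$. Put $t:=c_0\epsilon r^2$ with $c_0$ small, and
$$U:=\sup\{u\in\mathcal L:\ u\le V+t\chi_2\text{ on }\C^n\}.$$
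The obstacle is continuous, so $U$ is psh, and $V\le U\le V+t\chi_2$. Integration by parts gives
$$\Big|\int\chi_1\big((\ddc U)^n-\nu\big)\Big|=\Big|\sum_{j=0}^{n-1}\int(U-V)\,\ddc\chi_1\wedge(\ddc U)^j\wedge(\ddc V)^{n-1-j}\Big|\le Ctr^{-2}<\epsilon .$$
Here we used that the mixed currents have Fubini--Study mass one. Thus $(\ddc U)^n$ charges $\B(x,5r/4)$. This ball therefore contains a contact point $y$, at which $U(y)=V(y)+t$.

Let $k:=\lceil t^{-2}\rceil$, and let $p$ be given by Lemma \ref{le-OT} for $U$ and $y$. Then $\|p\|_k\ge e^{kt}\ge e^{\sqrt k}$. On the other hand, $U=V$ outside $\B(x,3r/2)$ and $k^{-1/\gamma}\le r/2$. Hence $|p|e^{-kQ}\le Ck^{n/\gamma}$ on $K\setminus\B(x,2r)$. Applying (a) to $p$ and dividing by $\|p\|_k^2$, we get
$$1\le Ck^A\big(\mu(\B(x,2r))+k^{2n/\gamma}e^{-2\sqrt k}\big).$$
If $c_0$ is small, then $k$ is large and the last term can be absorbed. So $\mu(\B(x,2r))\ge ck^{-A}\ge c'(r\epsilon)^{4A}$.
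\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-char}]
For (2), it remains to show that (a) implies \eqref{near} when $\mu$ is H\"older continuous.

We first prove a Markov inequality. Let $0\ne p\in\Pk$ and $q:=\partial p/\partial z_j$. On almost every line parallel to the $z_j$-axis, $q/p$ is a sum of at most $k$ terms $1/(z_j-\zeta)$. Hence $\int|q/p|^{1/2}\omega_{FS}^n\le Ck$. For $T\ge1$, the function
$$G:=k^{-1}\log\max\{|p|,|q|/T\}-k^{-1}\log|p|$$
is a difference of two $\omega_{FS}$-psh functions, and $0\le G\le k^{-1}T^{-1/2}|q/p|^{1/2}$. Thus $\|G\|_{L^1}\le CT^{-1/2}$. The hypothesis on $\mu$ gives $\int G\,d\mu\le CT^{-\theta}$ for a fixed $\theta>0$. Therefore $\mu\{|q|>eT|p|\}\le CkT^{-\theta}$. Applying (a) to $q$, we obtain
$$\|q\|_k^2\le Ck^A\big(T^2\|p\|_k^2+kT^{-\theta}\|q\|_k^2\big).$$
Take for $T$ a large multiple of $k^{(A+1)/\theta}$. This gives $\|\partial p/\partial z_j\|_k\le Ck^b\|p\|_k$ on $\Pk$, for some $b\ge1$. By iteration and Taylor's formula,
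\begin{equation}\label{taylor}
|p(y)|\le Ce^{kQ(a)}\|p\|_k\qquad(a\in K,\ |y-a|\le k^{-b}).
\end{equation}

The remaining step is the weighted form of the theorem of \cite{BP}. Let $u\in\mathcal L$ with $u\le Q$ on $K$, and put
$$\Omega(r):=\sup\{u(y)-Q(a):\ a\in K,\ |y-a|\le r\}.$$
By upper semicontinuity and compactness, $\lim_{r\to0}\Omega(r)\le0$. The polynomial in Lemma \ref{le-OT} satisfies $\|p\|_k\le Cr^{-n}e^{k\Omega(r)}$. Taking $r=(2k)^{-b}$ and using \eqref{taylor}, we find
$$\Omega(k^{-b})\le\Omega((2k)^{-b})+Ck^{-1}\log k,$$
with $C$ independent of $u$. Summing this along $k,2k,4k,\dots$ gives $\Omega(k^{-b})\le Ck^{-1}\log k$. So \eqref{near} holds for every $\gamma<1/b$.
\end{proof}

\begin{remark}
For $K$ as in Theorem \ref{th-main} or \ref{th-lip}, the growth is polynomial for all H\"older weights if and only if \eqref{mass} holds for some $\tau$. For the necessity, take $Q=\frac12\log(1+|z|^2)$ and $p=(1+z\cdot\bar a)^k(1+|a|^2)^{-k/2}$ with $a\in K$. Then $|p|^2e^{-2kQ}\le e^{-ck|z-a|^2}$ on $K$, with equality at $a$. Hence $1\le Ck^A\big(\mu(\B(a,k^{-1/4}))+e^{-c\sqrt k}\big)$.
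\end{remark}

\end{document}
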